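\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cl}{\operatorname{cl}}

\title{The length of the biased clique game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maker and Breaker claim edges of a large complete graph, Maker one and
Breaker $b$ per move. How many moves does Maker need to build a copy of
$K_k$? The exponent of $b$ in the answer was known for $k=3$ and $k=4$,
where it is $k-2$. We determine it in all remaining cases: for fixed
$k\ge5$ Maker needs $b^{\zeta_k+o(1)}$ moves, where
$\zeta_k=\frac12\lceil(4k-2)/3\rceil$.

We also find the exponent on every smaller board on which Maker wins.
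On about $b^u$ vertices, $u\ge(k+1)/2$, it is the step function
$\max\{\zeta_k,\lceil 2k+1-2u\rceil\}$. The lower bounds rest on a
backtracking argument that turns a single win of Maker into a subgraph of
a random graph with far more threats than edges.
\end{abstract}

\maketitle

\section{Introduction}

In a Maker-Breaker game two players alternately claim free elements of a
board. Maker tries to own all elements of some winning set, and Breaker
tries to stop her. Once Maker is known to win, the next question is how
long she needs. Beck's book \cite{Beck} gives a broad account of both
questions.

\subsection{Biased clique games}

In the $(1:b)$-game, introduced by Chv\'atal and Erd\H{o}s \cite{CE},
Maker starts and claims one element per move, while Breaker claims $b$.
Additional elements never hurt him, so we allow him to claim fewer. Our
board is the edge set of $K_n$, whose elements we call \emph{pairs}, and
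Maker's goal is a copy of $K_k$. Throughout, $k$ is fixed and $b$ tends
to infinity. The winner is known up to a constant factor in $n$.

\begin{theorem}[Bednarska-{\L}uczak \cite{BL}]\label{thm:BL}
For every $k\ge3$ there are $c,C>0$ such that, for large $b$, Maker wins
the $(1:b)$ $K_k$-game on $K_n$ if $n\ge Cb^{(k+1)/2}$, and Breaker wins
if $n\le cb^{(k+1)/2}$.
\end{theorem}

Let $\tau_k(b,n)$ be the least $N$ such that Maker can force a $K_k$
within $N$ moves on $K_n$, and let $\tau_k(b)=\min_n\tau_k(b,n)$. On the
smallest winning board the whole game lasts $O(b^k)$ rounds, so
$\tau_k(b)=O(b^k)$.

\subsection{Winning fast}

Beck \cite[Open Problem 25.1]{Beck} asked for the winning time in the
unbiased game, and showed that $\tau_k(1)\ge2^{k/2}$. Gebauer \cite{Geb}
proved $\tau_k(1)\le k^{O(1)}2^{2k/3}$. In her strategy Maker builds a
sequence of nested stars and then plays the ordinary clique game on the
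last set of leaves.

The biased problem was recently taken up in \cite{Test}, in connection
with testing subgraph-freeness against online erasures. There it is shown
that the exponent of $\tau_k(b)$ is $k-2$ for $k\in\{3,4\}$. The case
$k\ge5$ is left open, and so is the relation between the size of the
board and the winning time. We settle both questions for cliques. Put
$$
\zeta_k=\frac12\left\lceil\frac{4k-2}{3}\right\rceil ,
$$
the least multiple of $1/2$ that is at least $(2k-1)/3$.

\begin{theorem}\label{thm:main}
For every fixed $k\ge5$,
$$ b^{\zeta_k-o(1)}\le\tau_k(b)\le O(b^{\zeta_k}). $$
\end{theorem}

For $k=5,6,7,8,9,10$ the exponents are $3,4,\frac92,5,6,\frac{13}2$. In
particular, the formula $k-2$ is correct exactly up to $k=6$.

The next theorem covers the board sizes from the threshold in
Theorem~\ref{thm:BL} upwards.

\begin{theorem}\label{thm:board}
Let $k\ge4$ and $u\ge(k+1)/2$ be fixed. There is a $C$ such that for
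$Cb^u\le n\le b^{u+o(1)}$ we have
$b^{\zeta-o(1)}\le\tau_k(b,n)\le O(b^{\zeta})$, where
\begin{enumerate}
\item[(i)] $\zeta=\max\{\zeta_k,\lceil2k+1-2u\rceil\}$ if $k\ge5$;
\item[(ii)] $\zeta=4$ if $k=4$ and $u<3$, and $\zeta=2$ if $k=4$ and
$u\ge3$.
\end{enumerate}
\end{theorem}

Thus no speed is gained, in the exponent, until the board exceeds the
threshold size by a factor of $\sqrt b$. The upper bounds come from
combining the strategies of \cite{Geb} and \cite{BL}. The main
contribution of this paper is the matching lower bounds.

\subsection{Probabilistic intuition}

One expects Maker to do about as well as a player who tests $b$ pairs per
move in a hidden random graph of density $p=1/b$. The number $f(K_k,p)$
of tests needed to find a $K_k$ was studied by Conlon, Fox, Grinshpun and
He \cite{CFGH}. They showed that $f(K_5,p)=\Theta(p^{-8/3})$ and
$f(K_k,p)=O(p^{-2k/3})$. The exact exponent for fixed $k$ was recently
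found in \cite{Cost}; for example $f(K_8,p)=\Theta(p^{-19/4})$.

A strategy for Maker with $N$ moves gives a search with $Nb^{1+o(1)}$
tests, so lower bounds for $f$ carry over to the game, with a loss of one
in the exponent. This gives $5/3$ for $K_5$ and $15/4$ for $K_8$, and
never more than $2k/3-1$. The true values are $3$, $5$, and at least
$(2k-1)/3$. The comparison misses the fact that Breaker blocks any $b$
immediate threats.

A better guess is that Maker needs a random-like graph with $b$ times as
many threats as edges. This is not obvious, because she wins as soon as
one move creates more than $b$ threats, and such a move might occur only
once, after a long preparation. We show that it can always be repeated
cheaply, by taking moves back and replaying them with the earlier threats
removed. The problem then becomes a static one about subgraphs of
$G(n,p)$. A bound on the number of cliques that holds for all small graphs
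simultaneously is also used in \cite{Cost}; the one we need is proved
here from scratch.

Section~2 treats the auxiliary games for both players. Section~3 solves
the static problem. Theorems~\ref{thm:main} and~\ref{thm:board} are
proved in Section~4.

\section{Auxiliary games}

All games below are finite, so one of the players has a winning strategy.
A set $U$ of $m$ vertices is \emph{$\delta$-fresh} if at most
$\delta m^2$ of its pairs have been claimed.

\subsection{The star game}

The first lemma is a biased form of the basic step in \cite{Geb}.

\begin{lemma}\label{lem:star}
Let $0<\delta\le1/100$, let $U$ be a $\delta$-fresh set of
$m\ge b^2/\delta$ vertices, and let it be Maker's turn. In
$\ell=\lfloor m/(8b)\rfloor$ rounds she can claim a star in $U$ whose
$\ell$ leaves form a $48\delta$-fresh set at the end of these rounds.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
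Call a pair in $U$ \emph{old} if it is already claimed at the start. Maker
picks a center $v$ that lies in at most $2\delta m$ old pairs. Call a
vertex \emph{good} if it lies in at most $16\delta m$ old pairs. At any
time during the $\ell$ rounds, at least
$$ 7m/8-1-2\delta m-(b+1)\ell\ge m/2 $$
good vertices $w$ have $vw$ free. Maker uses only good leaves, so her
leaves meet at most $16\delta m\ell$ old pairs. Hence some such $w$ forms
at most $32\delta\ell$ old pairs with the present leaves, and she claims
$vw$. In the end the leaves span at most $32\delta\ell^2+b\ell$ claimed
pairs. This is at most $48\delta\ell^2$, since
$\ell\ge m/(16b)\ge b/(16\delta)$.
\end{proof}

\subsection{The clique game on a fresh set}

We use the following lemma of Bednarska and {\L}uczak \cite{BL}. For every
$r\ge3$ there is a $\gamma>0$ such that, for large $m$ and
$M=2\lfloor m^{2r/(r+1)}\rfloor$, with probability at least $2/3$ every
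subgraph of $G(m,M)$ with at least $(1-\gamma)M$ edges contains $K_r$.
Their random strategy tolerates a few pairs claimed in advance.

\begin{lemma}\label{lem:finish}
For every $r\ge3$ there is a $\delta>0$ such that the following holds for
large $b$. If $U$ is a $\delta$-fresh set of $m\ge(4b/\delta)^{(r+1)/2}$
vertices and it is Maker's turn, then she can build a $K_r$ in $U$ within
$2m^{2r/(r+1)}$ moves.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
Let $\delta=\gamma/12$, and fix a deterministic strategy for Breaker.
Maker draws a uniformly random sequence $e_1,\ldots,e_M$ of distinct pairs
in $U$. In move $i$ she claims $e_i$ if it is free. Otherwise the move is
a failure and she plays arbitrarily.

Given the past, $e_i$ is uniform among at least $m^2/3$ pairs, of which at
most $\delta m^2+(b+1)M\le2\delta m^2$ are claimed. By Markov's inequality
there are at most $\gamma M$ failures with probability at least $1/2$. So
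Maker gets a $K_r$ with probability at least $1/6$. Thus no strategy of
Breaker prevents a $K_r$ for $M$ moves.
\end{proof}

\subsection{Probes and the window game}

A \emph{threat} of a graph $F$ is a pair $xy$ such that the common
neighborhood of $x$ and $y$ in $F$ contains a $K_{k-2}$. It does not
matter whether $xy$ is itself an edge of $F$. A \emph{position} is a pair
$P=(F,B)$ consisting of Maker's graph and Breaker's graph.

Fix an integer $q\ge1$. Consider a side game in the style of the
Picker-Chooser games of \cite{Beck}. In each round Picker offers $q$
distinct pairs that are free in $P$, and Chooser selects one of them. A
pair may be offered in several rounds. An \emph{$(m,d,s)$-probe at $P$} is
a strategy for Picker which guarantees that
\begin{itemize}
\item there are at most $m$ rounds;
\item no pair is offered more than $d$ times;
\item the union of $F$ and the selected pairs has at least $s$ threats
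that are free in $P$.
\end{itemize}
We call $P$ \emph{$i$-hot} if there is a $(2i2^i,\,2i,\,q2^i)$-probe at
$P$. In particular, $P$ is $0$-hot exactly when $F$ has at least $q$ free
threats. A hot position stays hot when edges are removed from $B$.

\begin{lemma}\label{lem:probe}
Let $I=\lceil\log_2N\rceil$ and $b\ge(2I+3)^2q$. If $\tau_k(b,n)\le N$,
then for some $0\le i\le I$ there is a
$((2i+1)2^i,\,2i+1,\,q2^i)$-probe at the empty position of $K_n$.
\end{lemma}

\noindent\textbf{Remark.} Dividing a player's moves among several
auxiliary games is a standard device; see for instance \cite{BMP}. Here
Breaker runs at most two such games on each time scale $2^i$.

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
Let $\beta=(2I+3)q$. We define two kinds of auxiliary games. In both,
Maker claims one pair per move and Breaker claims at most $\beta$. If
Maker cannot move, she loses.
\begin{itemize}
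\item \textbf{Opening game $O(i)$.} Maker moves first, from the empty
position. She wins if for some $1\le j\le2^i$ the position after her
$j$th move is $i$-hot.
\item \textbf{Window game $W(P,i)$.} Breaker moves first, from $P$. Maker
wins if for some $2^i\le j\le2^{i+1}$ the position after her $j$th move is
$i$-hot.
\end{itemize}
In both games, a position that is winning for Maker remains so when some
of Breaker's edges are removed.

Suppose that Breaker is to move, and that Maker can force a win but has
not yet won. If Breaker claims at most $\beta-q$ pairs, then \emph{Maker
has at least $q$ winning replies}. Otherwise he could have claimed those
replies as well. Maker would still have a winning reply, and by the
preceding observation it would also be winning in the actual position,
which is a contradiction.

\begin{claim}\label{cl:window}
If $i<I$ and Maker wins $W(P,i)$, then $P$ is $(i+1)$-hot.
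\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:window}.}
Let $L$ be a set of at most $(\beta-2q)2^i$ pairs. In a \emph{run with
list $L$}, Picker simulates $W(P,i)$ as follows. In each round the
simulated Breaker claims the pairs that were offered but not selected in
the previous round of the run. He also claims $\beta-2q$ free members of
$L$, or all of them if fewer remain. This is at most $\beta-q$ pairs.
Picker then offers $q$ winning replies, and the selected one becomes
Maker's move.

The run stops at an $i$-hot position $P'$ after at least $2^i$ and at most
$2^{i+1}$ rounds. No pair is offered twice during the run, and no member
of $L$ is free in $P'$.

Now Picker does four things in turn.
\begin{enumerate}
\item He makes a run from $P$ with the empty list, ending at $P'$.
\item He carries out the probe at $P'$. Let $L$ consist of all pairs
offered in this probe and $q2^i$ of the threats that it guarantees. Then
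$|L|\le(2i+1)q2^i\le(\beta-2q)2^i$.
\item He returns to $P$ and makes a run with list $L$, ending at $P''$.
\item He carries out the probe at $P''$.
\end{enumerate}
The offers and the guaranteed threats of step (4) are free in $P''$, so
they lie outside $L$. Hence Picker obtains $q2^{i+1}$ distinct threats
that are free in $P$. A pair is offered at most once in each of (1) and
(3), and it is offered in at most one of (2) and (4). So it is offered at
most $2i+2$ times. The number of rounds is at most
$2(2^{i+1}+2i2^i)=2(i+1)2^{i+1}$. This proves the claim.

\medskip

Suppose that Maker wins $O(i)$ for some $i\le I$. Then the board has at
least $q$ pairs, and by symmetry every first move is winning. Picker
offers any $q$ pairs, continues as in a run with the empty list, and then
carries out the probe at the resulting $i$-hot position. This is the probe
required by the lemma.

It remains to show that if Breaker wins all of $O(0),\ldots,O(I)$, then he
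survives $N$ moves of the real game. Let $P_j$ be the real position after
Maker's $j$th move. Breaker does the following.
\begin{itemize}
\item He claims all free threats of Maker's graph.
\item He follows a winning strategy in each $O(i)$, $0\le i\le I$.
\item For each $i<I$ and each $j\equiv1\pmod{2^i}$, he starts a copy of
$W(P_j,i)$ at $P_j$ and follows a winning strategy in it.
\end{itemize}
Each auxiliary game is kept on its own imagined board. There Maker has her
real graph, and Breaker has a subgraph of his real one. So if an imagined
position is not $i$-hot, neither is the real one.

We show by induction on $j\le N$ that $P_j$ is not $i$-hot for any
$i\le I$, and that Breaker can make his next move as described. If
$j\le2^i$, then $P_j$ is not $i$-hot because of $O(i)$. Otherwise $i<I$,
and there is a $j_0\ge1$ with $j_0\equiv1\pmod{2^i}$ and
$2^i\le j-j_0\le2^{i+1}$. Then $P_j$ is not $i$-hot because of
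$W(P_{j_0},i)$.

Since $P_j$ is not $(i+1)$-hot, Claim~\ref{cl:window} supplies the winning
strategy for any window game $W(P_j,i)$ that starts now. Since $P_j$ is
not $0$-hot, there are fewer than $q$ free threats. For each $i$, at most
two auxiliary games require a move. So Breaker needs at most
$$ q+2(I+1)\beta\le(2I+3)^2q\le b $$
pairs. This completes the induction. Maker never faces a free threat, so
she has no $K_k$ after $N$ moves, contrary to $\tau_k(b,n)\le N$.
\end{proof}

\section{Threats in random graphs}

In this section $b$ runs through a sequence tending to infinity. The terms
$o(1)$ and ``with high probability'' (whp) refer to this sequence.

\begin{proposition}\label{prop:static}
Let $k\ge4$, $z\ge1$, $n\le b^{u+o(1)}$ and $p=b^{-1+o(1)}$. Suppose that
whp $G=G(n,p)$ has a subgraph with at most $b^{z-1+o(1)}$ edges and at
least $b^{z-o(1)}$ threats. Then either $u\ge k-1$, or there is an integer
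$r$ with $4\le r\le k$ such that
$$ u\ge k-\frac{r-1}{2}\qquad\mbox{and}\qquad z\ge r+1. $$
\end{proposition}

The hypothesis forces $n\to\infty$. Let $J$ be the complete graph on $[k]$
with the edge $\{1,2\}$ removed. Embeddings of $J$ are regarded as
$k$-tuples of vertices. For a set $\cL$ of tuples, $\cL_A$ denotes the set
of their restrictions to the coordinates in $A$. We call $\cL$
\emph{partite} if the sets of vertices that occur in the different
coordinates are pairwise disjoint.

\subsection{Two properties of $G(n,p)$}

The first is a crude form of the extension counts of Spencer
\cite{Spencer}. For $S\subseteq[k]$ let
$$ h(S)=\max_{S\subseteq A\subseteq[k]}
   \big((k-|A|)u-e(J)+e(J[A])\big). $$

\begin{lemma}\label{lem:ext}
Whp, for every $S\subseteq[k]$, every map $S\to V(G)$ extends to at most
$b^{h(S)+o(1)}$ embeddings of $J$ in $G$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
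Fix the map, let $X$ be the number of extensions, and fix a positive
integer $\ell$. To bound $\mathbb{E}X^\ell$, choose $\ell$ extensions one
after another. Let $A\supseteq S$ be the set of vertices of $J$ that the
next extension sends to vertices already in use. There are $O(1)$ choices
on $A$ and at most $n^{k-|A|}$ choices elsewhere, and at least
$e(J)-e(J[A])$ new edges are required. So
$\mathbb{E}X^\ell\le b^{\ell h(S)+o(1)}$, and
$\Pr(X>b^{h(S)+\epsilon})\le b^{-\ell\epsilon+o(1)}$ for any fixed
$\epsilon>0$. Taking $\ell$ large permits a union bound over all maps.
\end{proof}

The second property concerns families of tuples that may be chosen after
seeing $G$. It says that such a family has at most the expected size,
apart from tuples that use one of a few exceptional pairs.

\begin{lemma}\label{lem:count}
Whp $G$ has the following property. Let $\ell\le k$, and let
$D_i,E_i\subseteq[i-1]$ for $i\in[\ell]$. Let $\cL$ be a nonempty partite
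set of $\ell$-tuples such that $x_jx_i\in E(G)$ whenever $x\in\cL$ and
$j\in E_i$. Put
$$ \T_i=\cL_{D_i\cup\{i\}},\qquad
   \mu_i=(\ln n)^2\max_{l\le i}|\T_l|, $$
and let $\Delta_i$ be the largest number of members of $\T_i$ that agree
on $D_i$. Then there are sets $Z_{ji}$ $(j\in E_i)$, with at most $3\mu_i$
pairs in $Z_{ji}$, such that all but at most
$$ \prod_{i=1}^{\ell}\Delta_i(3p)^{|E_i|} $$
members $x$ of $\cL$ have $x_jx_i\in Z_{ji}$ for some $i$ and some
$j\in E_i$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
First fix the sets $D_i$, $E_i$ and $\T_i$, independently of $G$. Let
$X_i$ be the set of vertices occurring in coordinate $i$ of $\T_i$. We
only consider choices for which the $X_i$ are nonempty and pairwise
disjoint.

We build a family $\F$, starting with the empty tuple. At stage $i$, extend
the members of $\F$ by a coordinate $x_i$ in all ways for which the
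restriction to $D_i\cup\{i\}$ lies in $\T_i$. This multiplies $|\F|$ by at
most $\Delta_i$. Then perform the following step for each $j\in E_i$ in
turn. The \emph{weight} of a pair between $X_j$ and $X_i$ is the number of
members of $\F$ that use it. The pair is \emph{heavy} if its weight
exceeds $p|\F|/\mu_i$, and \emph{light} otherwise. Let $Z_{ji}$ be the set
of heavy pairs that are edges of $G$. Keep in $\F$ only those tuples for
which $x_jx_i$ is a light edge of $G$.

The pairs between $X_j$ and $X_i$ have not been examined before this step.
A sum of independent $[0,1]$-valued variables with mean at most $\mu$
exceeds $3\mu$ with probability at most $e^{-\mu}$. There are at most
$\mu_i/p$ heavy pairs. The light weights, divided by $p|\F|/\mu_i$, lie in
$[0,1]$ and add up to at most $\mu_i/p$. So, with probability at least
$1-2e^{-\mu_i}$, we have $|Z_{ji}|\le3\mu_i$ and the step multiplies
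$|\F|$ by at most $3p$. (If $\F$ is empty there is nothing to prove.)

A step of stage $i$ depends only on $\T_1,\ldots,\T_i$, on $G$, and on the
boundedly many choices of the sets $D_l,E_l$. If the largest of
$\T_1,\ldots,\T_i$ has $m$ members, there are at most $(n^k+1)^{km}$
choices for them. Since
$$ \sum_{m\ge1}(n^k+1)^{km}\,2e^{-m(\ln n)^2}=o(1), $$
whp every step succeeds for every choice. Finally, if the $\T_i$ come from
$\cL$, then a member of $\cL$ that avoids all the $Z_{ji}$ belongs to the
final $\F$.
\end{proof}

\subsection{Profiles}

It is convenient to make all fibers of a family roughly equal. This is a
familiar pigeonhole argument; compare \cite{ANSTV}.

\begin{lemma}\label{lem:profile}
For each $b$, let $\K$ be a set of $b^{z+o(1)}$ injective $k$-tuples.
After passing to a subsequence of the values of $b$ and to partite subsets
of size $b^{z+o(1)}$, there is a function $f:2^{[k]}\to[0,z]$ with
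$f(\emptyset)=0$ and the following property. For all $A\subseteq A'$,
every member of $\K_A$ extends to $b^{f(A')-f(A)+o(1)}$ members of
$\K_{A'}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
A random partition of the vertices into $k$ classes shows that $\K$ has a
partite subset of size at least $k^{-k}|\K|$. So assume that $\K$ is
partite. An \emph{$A$-fiber} is a maximal set of members that agree on
$A$.

There are powers of two $s_A$, for $A\subseteq[k]$, such that at least
$|\K|/\Lambda$ members lie, for every $A$, in an $A$-fiber of size in
$[s_A,2s_A)$. Here $\Lambda=(1+\log_2|\K|)^{2^k}=b^{o(1)}$. Keep only
these members. They meet at most $|\K|/s_A$ of the $A$-fibers. As long as
some nonempty $A$-fiber has fewer than $s_A/(2^{k+1}\Lambda)$ remaining
members, delete it. This removes at most $|\K|/(2\Lambda)$ members in
total.

Now every $A$-fiber has size $s_Ab^{o(1)}$. Pass to a subsequence on which
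all the $\log_bs_A$ converge, and put $f(A)=z-\lim\log_bs_A$. The
assertion follows because each $A$-fiber is a disjoint union of
$A'$-fibers.
\end{proof}

We call $f$ the \emph{profile} of $\K$. It is monotone, $f([k])=z$, and
$|\K_A|=b^{f(A)+o(1)}$. We write $A+v$ for $A\cup\{v\}$ and $f(v)$ for
$f(\{v\})$. The \emph{closure} of $A$ is
$$ \cl(A)=\{v\in[k]:f(A+v)=f(A)\}. $$
Given the coordinates in $A$, there are only $b^{o(1)}$ choices for each
coordinate in $\cl(A)$. Hence $f(\cl(A))=f(A)$.

In terms of profiles, Lemma~\ref{lem:count} reads as follows.

\begin{lemma}\label{lem:ineq}
Let $\K$ be a partite family, with profile $f$, of embeddings of $J$ in a
graph with the property in Lemma~\ref{lem:count}. Let $R\subseteq[k]$, and
let $v_1,\ldots,v_\ell\notin R$ be distinct and ordered so that the
numbers $y_i=f(R+v_i)-f(R)$ are nondecreasing. Put $y_0=0$ and
\begin{align*}
D_i&=\{j<i:v_j\in\cl(R+v_i)\},\qquad d_i=|D_i|,\\
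E_i&=\{j<i:j\notin D_i,\ v_jv_i\in E(J)\}.
\end{align*}
Then
$$ f(R\cup\{v_1,\ldots,v_\ell\})-f(R)\le
   \sum_{i=1}^{\ell}\big(y_i-y_{d_i}-|E_i|\big). $$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ineq}]
Fix a member of $\K_R$, and let $\cL$ be the set of its extensions to the
coordinates $v_1,\ldots,v_\ell$. The left-hand side is the exponent of
$|\cL|$. We apply Lemma~\ref{lem:count}.

By the definition of $D_i$ we have $|\T_i|=b^{y_i+o(1)}$, and so
$\mu_i=b^{y_i+o(1)}$. If $d_i>0$, then $D_i$ contains an index that is at
least $d_i$. Therefore
$f(R\cup\{v_j:j\in D_i\})\ge f(R)+y_{d_i}$, which gives
$\Delta_i\le b^{y_i-y_{d_i}+o(1)}$.

For $j\in E_i$, the number $\eta=f(R+v_i+v_j)-f(R)$ is strictly larger
than $y_i$. Any given pair occurs in these two coordinates in at most a
$b^{-\eta+o(1)}$ fraction of $\cL$. So $Z_{ji}$ accounts for at most a
$b^{y_i-\eta+o(1)}=o(1)$ fraction of $\cL$. It follows that
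$|\cL|\le(1+o(1))\prod_i\Delta_i(3p)^{|E_i|}$, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:static}}

For each large $b$, fix an outcome of $G$ that has the properties in
Lemmas~\ref{lem:ext} and~\ref{lem:count} and contains a subgraph $F$ as in
the hypothesis. Each threat of $F$ is the image of $\{1,2\}$ under some
embedding of $J$ in $F$. So there is a family $\K$ of $b^{z+o(1)}$ such
embeddings, and by Lemma~\ref{lem:profile} we may assume that it is
partite and has a profile $f$. Since $F$ has few edges,
\begin{equation}\label{eq:edge}
f([k])=z\qquad\mbox{and}\qquad f(e)\le z-1\quad\mbox{for all }e\in E(J).
\end{equation}
Let $S$ be a largest set of the form $\cl(e)$ with $e\in E(J)$. Write
$|S|=a+2$ and $r=k-a$. The number $a$ plays the role of the number of star
centers in Maker's strategy.

\medskip\noindent\textbf{The size of the board.}
By \eqref{eq:edge}, each member of $\K_S$ has at least $b^{1-o(1)}$
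extensions in $\K$. So $h(S)\ge1$ by Lemma~\ref{lem:ext}. Let $A$ attain
the maximum in the definition of $h(S)$. Then $A\ne[k]$, and
$$ (k-|A|)u\ge1+e(J)-e(J[A])\ge\binom k2-\binom{|A|}2 . $$
Dividing by $k-|A|$ gives
$$ u\ge\frac{k+|A|-1}2\ge\frac{k+a+1}{2}=k-\frac{r-1}2 . $$
If $r\le3$, then $u\ge k-1$ and we are done. Assume from now on that
$r\ge4$. We must show that $z\ge r+1$, so suppose that $z<r+1$.

\medskip\noindent\textbf{Choosing a root.}
Let $w\in\{3,\ldots,k\}$ maximize $x=f(w)$. It is adjacent in $J$ to every
other vertex. For $v\in\{3,\ldots,k\}\setminus\{w\}$, apply
Lemma~\ref{lem:ineq} with $R=\emptyset$, $v_1=v$ and $v_2=w$. It shows that
either $v\in\cl(\{w\})$ or $f(\{v,w\})\le2x-1$. In both cases
$$ f(\{v,w\})-x\le\max\{x-1,0\}. $$
If $x\le1$, then $\cl(\{1,w\})$ contains every vertex except possibly $2$,
contrary to $r\ge4$. So $x>1$. Put
$$ Y=z-1-x\qquad\mbox{and}\qquad y=\min\{x-1,Y\}. $$
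Then
\begin{equation}\label{eq:yY}
0\le y\le Y,\qquad y+Y\le z-2,\qquad y\le\frac{z-2}2 .
\end{equation}

Apply Lemma~\ref{lem:ineq} again, now with $R=\{w\}$ and all the other
$k-1$ vertices. By \eqref{eq:edge} every $y_i$ is at most $Y$, and we have
just seen that all but at most two of them are at most $y$. Since $wv_i$
is an edge of $J$, its closure has at most $a+2$ elements, so $d_i\le a$.
Only one pair is missing from $J$, so
$\sum_i|E_i|\ge\sum_i(i-1-d_i)-1$. The left-hand side in
Lemma~\ref{lem:ineq} is $z-x=Y+1$. Hence
$$ Y\le\sum_{i=1}^{k-1}\big(y_i-y_{d_i}-(i-1-d_i)\big). $$
Put $\bar y_i=\min\{y_i,y\}$ and
$c_i=\bar y_i-\bar y_{d_i}-(i-1-d_i)$. Truncating the $y_i$ decreases the
sum by at most $2(Y-y)$, so
\begin{equation}\label{eq:sum}
Y\le2(Y-y)+\sum_{i=1}^{k-1}c_i .
\end{equation}
Let $\rho=r-1=k-1-a$. Then $\rho\ge3$, and $y<\rho/2$ by \eqref{eq:yY} and
our assumption $z<r+1$.

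\begin{claim}\label{cl:sum}
$\sum_{i=1}^{k-1}c_i\le\rho y-\binom\rho2$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:sum}.}
Write $t^+=\max\{t,0\}$. We bound the negative and the positive parts
separately. For $i=a+1+j$ with $0\le j<\rho$, the inequality $d_i\le a$
gives $c_i\le y-j$. Therefore
\begin{equation}\label{eq:neg}
\sum_i(-c_i)^+\ge\sum_{j=0}^{\rho-1}(j-y)^+ .
\end{equation}
If $y=0$, then no $c_i$ is positive. Otherwise put
$\lambda_l=(\bar y_l-\bar y_{l-1})/y$. These numbers are nonnegative and
add up to at most $1$. Hence
$$ c_i\le\sum_{l=d_i+1}^{i}\lambda_l\big(y-(i-1-d_i)\big)
   \le\sum_{l=1}^{i}\lambda_l\big(y-(i-l)\big)^+ . $$
The right-hand side is nonnegative. Summing over $i$ and using $y<\rho$,
we get
\begin{equation}\label{eq:pos}
\sum_ic_i^+\le\sum_{j\ge0}(y-j)^+=\sum_{j=0}^{\rho-1}(y-j)^+ .
\end{equation}
Subtracting \eqref{eq:neg} from \eqref{eq:pos} proves the claim.

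\medskip

Finally, \eqref{eq:sum}, Claim~\ref{cl:sum} and \eqref{eq:yY} give
$$ \binom\rho2\le(\rho-3)y+(y+Y)\le\frac{(\rho-1)(z-2)}2 . $$
Thus $z\ge\rho+2=r+1$, a contradiction. \hfill$\Box$

\section{Results on the clique game}

For $k\ge5$ we shall use that
\begin{equation}\label{eq:zeta}
\zeta_k=\min_{3\le r\le k}\max\left\{r,\;k-\frac{r+1}2\right\},
\end{equation}
and that the minimum is attained at $r=\lfloor\zeta_k\rfloor$. Indeed, each
maximum is a multiple of $1/2$. If $\zeta$ is such a multiple, then the
maximum is at most $\zeta$ exactly when $2k-1-2\zeta\le r\le\zeta$. The
left end is an integer, so an integer $r$ with this property exists exactly
when $\zeta\ge(2k-1)/3$.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:board} --
Maker's strategy}

Let $3\le r\le k$, let $C$ be a large constant, and let
$n\ge Cb^{k-(r-1)/2}$. Maker plays in two phases on a set $U_0$ of
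$\lceil Cb^{k-(r-1)/2}\rceil$ vertices. Take $\delta$ from
Lemma~\ref{lem:finish}, and put $\delta_0=48^{-k}\min\{\delta,1/100\}$.

\medskip\noindent\textbf{Phase I.}
She applies Lemma~\ref{lem:star} $k-r$ times. This produces nested sets
$U_0\supset U_1\supset\cdots\supset U_{k-r}$, where $U_j$ is the set of
leaves of a star centered in $U_{j-1}$. The set $U_j$ is
$48^j\delta_0$-fresh when it is completed, and
$$ |U_0|(16b)^{-j}\le|U_j|\le|U_0|(8b)^{-j}. $$
For large $C$, the size condition of Lemma~\ref{lem:star} holds at each
step. The phase takes $O(b^{k-(r+1)/2})$ moves.

\medskip\noindent\textbf{Phase II.}
The set $U_{k-r}$ is $\delta$-fresh, and its size lies between
$(4b/\delta)^{(r+1)/2}$ and $O(b^{(r+1)/2})$. By Lemma~\ref{lem:finish},
Maker builds a $K_r$ in it in $O(b^r)$ moves. Together with the $k-r$
centers this is a $K_k$.

\medskip

We have shown that
$$ \tau_k(b,n)=O\big(b^{\max\{r,\,k-(r+1)/2\}}\big)
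   \qquad\mbox{for }n\ge Cb^{k-(r-1)/2}. $$
For Theorem~\ref{thm:main} take $r=\lfloor\zeta_k\rfloor$. For
Theorem~\ref{thm:board}(i) take
$r=\max\{\lfloor\zeta_k\rfloor,\lceil2k+1-2u\rceil\}$. For $k=4$ and $u<3$
take $r=4$. For $k=4$ and $u\ge3$, Maker starts with
$\lceil Cb^3\rceil$ vertices, applies Lemma~\ref{lem:star} twice, and
claims a free pair in $U_2$. This takes $O(b^2)$ moves.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:board} --
Breaker's strategy}

Let $k\ge4$ and $\zeta>0$. Suppose that $\tau_k(b,n)\le N=\lceil
b^\zeta\rceil$ along a sequence of values of $b$, where
$n\le b^{u+o(1)}$. For Theorem~\ref{thm:main} we put $u=\infty$. We show
that $\zeta$ is at least the stated exponent.

At most $2N(b+1)$ vertices are touched in $N$ rounds, and untouched
vertices are interchangeable. So Maker also wins within $N$ moves on
$\min\{n,2N(b+1)\}$ vertices. We may therefore assume that
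$$ n\le b^{u'+o(1)},\qquad\mbox{where }u'=\min\{u,\zeta+1\}. $$

Let $I=\lceil\log_2N\rceil$ and
$q=\lfloor b/(2I+3)^2\rfloor=b^{1-o(1)}$. Lemma~\ref{lem:probe} gives an
$i\le I$ and a $((2i+1)2^i,\,2i+1,\,q2^i)$-probe at the empty position.
Passing to a subsequence, we may assume that $2^i=b^{z-1+o(1)}$ for some
$z$ with $1\le z\le\zeta+1$.

We play this probe against a random Chooser. Let $G_1,\ldots,G_{2I+1}$ be
independent copies of $G(n,p_0)$, where $p_0=(\ln b)^2/q$. When a pair is
offered for the $j$th time, call it \emph{open} if it is an edge of $G_j$.
Chooser selects an open pair whenever there is one. Each round examines
$q$ new independent random variables, so it has no open pair with
probability at most $e^{-(\ln b)^2}$. There are only $b^{O(1)}$ rounds.
Hence whp all selected pairs lie in $G_1\cup\cdots\cup G_{2I+1}$, which is
distributed as $G(n,p)$ with $p=b^{-1+o(1)}$.

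The selected pairs form a graph with at most $(2i+1)2^i=b^{z-1+o(1)}$
edges and at least $q2^i=b^{z-o(1)}$ threats. So
Proposition~\ref{prop:static} applies, with $u'$ in place of $u$. There
are two cases.

\begin{enumerate}
\item \textbf{$u'\ge k-1$.} Then $u\ge k-1$ and $\zeta\ge k-2$. For $k=4$
this is the required bound. For $k\ge5$ we have $k-2\ge\zeta_k$, by
\eqref{eq:zeta} with $r=3$, and also $k-2\ge3\ge2k+1-2u$.

\item \textbf{$u'\ge k-(r-1)/2$ and $z\ge r+1$ for an integer
$4\le r\le k$.} Then
$$ \zeta\ge z-1\ge r\ge2k+1-2u\qquad\mbox{and}\qquad
   \zeta\ge u'-1\ge k-\frac{r+1}2 . $$
For $k=4$ this gives $\zeta\ge4$. For $k\ge5$ it gives $\zeta\ge\zeta_k$
by \eqref{eq:zeta}. Since $r$ is an integer, it also gives
$\zeta\ge\lceil2k+1-2u\rceil$ when $u$ is finite.
\end{enumerate}

In both cases $\zeta$ is at least the exponent claimed. This completes the
proofs of Theorems~\ref{thm:main} and~\ref{thm:board}. \hfill$\Box$

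\begin{thebibliography}{99}

\bibitem{ANSTV} N. Alon, I. Newman, A. Shen, G. Tardos and
N. Vereshchagin, Partitioning multi-dimensional sets in a small number of
``uniform'' parts, \emph{European J. Combin.} \textbf{28} (2007),
134--144.

\bibitem{BMP} J. Balogh, R. Martin and A. Pluh\'ar, The diameter game,
\emph{Random Structures Algorithms} \textbf{35} (2009), 369--389.

\bibitem{Beck} J. Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory},
Cambridge University Press, 2008.

\bibitem{BL} M. Bednarska and T. {\L}uczak, Biased positional games for
which random strategies are nearly optimal, \emph{Combinatorica}
\textbf{20} (2000), 477--488.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, Biased positional games,
\emph{Ann. Discrete Math.} \textbf{2} (1978), 221--229.

\bibitem{CFGH} D. Conlon, J. Fox, A. Grinshpun and X. He, Online Ramsey
numbers and the subgraph query problem, arXiv:1806.09726.

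\bibitem{Geb} H. Gebauer, A strategy for Maker in the clique game which
helps to tackle some open problems by Beck, arXiv:0909.4362.

\bibitem{Spencer} J. Spencer, Counting extensions, \emph{J. Combin. Theory
Ser. A} \textbf{55} (1990), 247--255.

\bibitem{Test} \emph{Subgraph freeness testing with online erasures via
fast Maker-Breaker games}, preprint, 2026, arXiv:2612.27130.

\bibitem{Cost} \emph{The cost of a clique}, preprint, 2026,
arXiv:2612.33736.

\end{thebibliography}

\end{document}
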